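\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cinf}{{\mathscr C}^\infty}
\newcommand{\Sch}{{\mathscr S}}
\newcommand{\Hc}{{\mathscr H}}
\newcommand{\contr}{\mathbin{\lrcorner}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\let\ov\overline
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{On a global homotopy operator for de Rham complexes\\ on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Costabel and McIntosh. On a bounded
Lipschitz domain, with or without a support condition, every closed form with
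Besov or Triebel--Lizorkin coefficients is the sum of the differential of a form
that is one order more regular and an element of a fixed finite dimensional
space of smooth forms.

The proof rests on one explicit operator, the average of Cartan's homotopies for
the maps $x\mapsto x+t(V(x)+a)$, where $V$ is a smooth vector field transversal
to the boundary. This operator is pseudodifferential of order $-1$, and the
remainder in its homotopy formula is a mollifier. No local operators have to be
glued together, and no error terms have to be iterated away.

\medskip\noindent
\emph{2020 Mathematics Subject Classification.}
Primary 35B65, 35C15; Secondary 58J10, 47G30

\noindent
\emph{Key words and phrases.}
De Rham complex, Lipschitz domain, homotopy operator, transversal vector field,
Besov and Triebel--Lizorkin spaces
\end{abstract}

\section{Introduction}

In \cite{CM}, Costabel and McIntosh associated with every bounded Lipschitz
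domain $\Omega\subset\R^n$ two operators $R$ and $K$ on differential forms with
the following properties:\\
- They are pseudodifferential of orders $-1$ and $-\infty$, and $dR+Rd=1-K$ near
$\ov\Omega$.\\
- If $u$ vanishes in $\Omega$, then so do $Ru$ and $Ku$.\\
A second such pair $T$, $L$ preserves support in $\ov\Omega$ instead. From these
operators they derived Theorem~\ref{T:main} below, which says that the equation
$dv=u$ can be solved with the gain of a full derivative, up to finitely many
smooth obstructions that are the same in all the usual function spaces.

Their construction starts from domains that are starlike with respect to a
ball, where one has Bogovski\u{\i}'s operator \cite{Bog} and the averaged
Poincar\'e operator \cite{IL,MMM}. These are first shown to be
pseudodifferential. They are then glued by a partition of unity, which produces
a commutator error of order $-1$. To make the error smoothing, one constructs
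several starlike coverings, with partitions of unity of which at least one is
locally constant near any given point, composes the corresponding errors, and
appeals to pseudolocality. Finally $d$ is shown to be a Fredholm operator on a
quotient space, and a complement of its range in $L^2$ is smoothed and carried
over to the other spaces. We know of no other proof that covers the full range
of spaces. Recent work such as \cite{CapHu,Licht} takes the operators of
\cite{CM} as its starting point.

In this paper we write down $R$ and $K$ directly. Let $V$ be a smooth vector
field that points into $\Omega$ along the boundary, let $\theta$ be a bump
function of integral $1$ supported near the origin, and put
\[
  \Phi_{t,a}(x)=x+t\,(V(x)+a),\qquad
  Ku=\int\theta(a)\,\Phi_{1,a}^*u\,da .
\]
Cartan's formula, integrated in $t$ and averaged in $a$, gives an operator $R$
with $dR+Rd=1-K$. The kernel of $K$ is visibly smooth. The symbol of $R$ has the
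form $\int_0^1\sigma_t(x,t\xi)\,dt$ with $\sigma_t$ rapidly decreasing in its
second argument, and is therefore of order $-1$. The support property holds
because $\Phi_{t,a}$ maps $\Omega$ into itself. A field pointing outwards gives
$T$ and $L$ by the same formulas. A partition of unity is needed only to define
$V$, and so it causes no error term.

The ingredients have a history. Averaging pull-backs together with their
homotopies is de Rham's method of regularization \cite[\S15]{deRham}; see
\cite{GT} for its use in $L^p$. Transversal fields on Lipschitz domains are
studied by Hofmann, Mitrea and Taylor \cite{HMT}. The closest work to our
construction is that of Ern and Guermond \cite{EG}, which builds on
\cite{Sch,CW}: our $K$ and $L$ are their commuting mollifiers, written for
differential forms, and Lemma~\ref{L:field} is essentially
\cite[Lemmas 2.1 and 2.2]{EG}. For constant $V$, the operator $R$ is a truncated
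form of the convolution operator used by Costabel, McIntosh and Taggart
\cite{CMT} above a Lipschitz graph. Other solution operators with prescribed
support are constructed in \cite{IMOT}, by averaging over curves, and in
\cite{Nuetzi}. The scaling in our symbol estimate and the identity
\eqref{eq:potential} both occur in \cite{CM}. What we add is the observation
that the homotopy belonging to the Ern--Guermond mollifier already has all the
properties listed above, on the whole domain at once.

Apart from calculus, the proof uses only the boundedness of pseudodifferential
operators on $\R^n$ and the Fredholm alternative, both stated in the next
section. It uses no result of the papers just discussed, and no extension,
density or duality theorem for spaces on $\Omega$.

\begin{theorem}[{\cite[Theorem 1.1]{CM}}]\label{T:main}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain and $0\le\ell\le n$. There
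are finite dimensional spaces
$\Hc_\ell(\ov\Omega)\subset\Cinf(\ov\Omega,\Lambda^\ell)$ and
$\Hc_{\ov\Omega,\ell}(\R^n)\subset\Cinf_{\ov\Omega}(\R^n,\Lambda^\ell)$
with the following property. Let $s\in\R$, and let $A^s$ stand for $H^s$, for
$B^s_{pq}$ with $0<p,q\le\infty$, or for $F^s_{pq}$ with $0<p<\infty$,
$0<q\le\infty$. Then, without boundary conditions,
\begin{align*}
 \{u\in\Cinf(\ov\Omega,\Lambda^\ell)\mid du=0\}
   &= d\,\Cinf(\ov\Omega,\Lambda^{\ell-1})\oplus\Hc_\ell(\ov\Omega),\\
 \{u\in A^s(\Omega,\Lambda^\ell)\mid du=0\}
   &= d\,A^{s+1}(\Omega,\Lambda^{\ell-1})\oplus\Hc_\ell(\ov\Omega),
\end{align*}
and, with compact support,
\begin{align*}
 \{u\in\Cinf_{\ov\Omega}(\R^n,\Lambda^\ell)\mid du=0\}
   &= d\,\Cinf_{\ov\Omega}(\R^n,\Lambda^{\ell-1})\oplus\Hc_{\ov\Omega,\ell}(\R^n),\\
 \{u\in A^s_{\ov\Omega}(\R^n,\Lambda^\ell)\mid du=0\}
   &= d\,A^{s+1}_{\ov\Omega}(\R^n,\Lambda^{\ell-1})\oplus\Hc_{\ov\Omega,\ell}(\R^n).
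\end{align*}
\end{theorem}

\section{Notation and definitions}\label{S:notation}

A \emph{bounded Lipschitz domain} is a bounded connected open set $\Omega$ that
coincides near each boundary point, in suitable orthonormal coordinates, with
the region on one side of the graph of a Lipschitz function. The exterior
$\Omega^-=\R^n\setminus\ov\Omega$ then coincides with the region on the other
side. The open ball of center $z$ and radius $r$ is $B_r(z)$.

The letter $A$ has the same meaning as in Theorem~\ref{T:main}. The spaces
$A^s(\R^n)$ are quasi-Banach spaces with continuous inclusions
$\Sch\subset A^s(\R^n)\subset\Sch'$, where $\Sch$ is the Schwartz space, and
$H^s=B^s_{22}$. We write $\Cinf(\ov\Omega)$ and $A^s(\Omega)$ for the spaces of
restrictions to $\Omega$ of elements of $\Cinf_0(\R^n)$ and $A^s(\R^n)$, the
latter with the quotient quasi-norm. We write $\Cinf_{\ov\Omega}(\R^n)$ and
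$A^s_{\ov\Omega}(\R^n)$ for the subspaces of $\Cinf_0(\R^n)$ and $A^s(\R^n)$
whose elements are supported in $\ov\Omega$, that is, vanish in $\Omega^-$. The
equation $du=0$ is understood in $\Omega$ for the spaces of restrictions, and in
$\R^n$ for the spaces with compact support.

Forms take their values in the exterior algebra
$\Lambda=\bigoplus_\ell\Lambda^\ell$ of $\R^n$, with $\Lambda^\ell=\{0\}$ unless
$0\le\ell\le n$. Contraction of a form $u$ with a vector $a$ is denoted by
$a\contr u$.

The class $S^m_{1,0}$ consists of the smooth, possibly matrix valued, functions
$r$ with
\[
  |\partial_x^\alpha\partial_\xi^\beta r(x,\xi)|
  \le C_{\alpha\beta}\,(1+|\xi|)^{m-|\beta|}
  \qquad(x,\xi\in\R^n)
\]
for all multi-indices $\alpha,\beta$. With
$\hat u(\xi)=\int e^{-i\langle x,\xi\rangle}u(x)\,dx$, the operator with symbol
$r$ is
\[
  r(x,D)u(x)=(2\pi)^{-n}\int e^{i\langle x,\xi\rangle}r(x,\xi)\,\hat u(\xi)\,d\xi .
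\]
We use two standard facts.
\begin{itemize}
\item[(P)] If $r\in S^m_{1,0}$, then $r(x,D)$ maps $\Sch$ to $\Sch$ and extends
to a weak-$*$ continuous operator on $\Sch'$ \cite[\S18.1]{Hor}. This extension
is bounded from $A^s(\R^n)$ to $A^{s-m}(\R^n)$ for all the above values of
$s,p,q$ \cite[Chapter 6]{Triebel}; see also \cite{Pai}.
\item[(F)] If $K$ is a compact operator on a Hilbert space, then the range of
$1-K$ has finite codimension \cite[Chapter 4]{Rudin}.
\end{itemize}

\section{The homotopy and smoothing operators}\label{S:operators}

In this section $U$ is either of the two open sets $\Omega$ and $\Omega^-$.

\subsection{Definition, support properties}

The Lipschitz condition enters through the following lemma.

\begin{lemma}\label{L:field}
There are a vector field $V\in\Cinf_0(\R^n,\R^n)$ and an open ball $B$ centered
at the origin such that
\begin{equation}\label{eq:inward}
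  \Phi_{t,a}(x):=x+t\,(V(x)+a)\in U
  \qquad\text{for all } x\in U,\ a\in B,\ 0\le t\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Cover $\partial U$ by balls $B_{r_i}(z_i)$, $1\le i\le m$, such that in
$B_{2r_i}(z_i)$ the set $U$ is given, in suitable orthonormal coordinates, by
$y_n>\lambda_i(y')$. Let $v_i$ be the $n$-th unit vector of these coordinates,
and let $\kappa$ be a Lipschitz constant for all $\lambda_i$. If
$|b|\le1/(1+\kappa)$, then moving $y$ in the direction $v_i+b$ does not decrease
$y_n-\lambda_i(y')$.

Choose nonnegative $\chi_i\in\Cinf_0(B_{r_i}(z_i))$ whose sum is at most $1$ and
equals $1$ near $\partial U$. Put $\chi_0=1-\sum_{i\ge1}\chi_i$ and $v_0=0$. For
sufficiently small $\delta\in(0,1)$ and $i=0,\dots,m$, we have
\begin{equation}\label{eq:step}
  y\in U,\quad \dist(y,\supp\chi_i)\le2\delta,\quad |b|\le\delta,\quad
  0\le\tau\le\delta
  \quad\Longrightarrow\quad y+\tau(v_i+b)\in U .
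\end{equation}
For $i\ge1$ this holds once $4\delta\le r_i$ and $\delta\le1/(1+\kappa)$. For
$i=0$ it holds once $3\delta<\dist(\supp\chi_0,\partial U)$, because the segment
from $y$ to $y+\tau b$ then misses $\partial U$.

Set $V=\delta\sum_i\chi_iv_i$ and $B=B_{\delta^2}(0)$. For $a=\delta b\in B$,
\[
  t\,(V(x)+a)=\sum_{i=0}^m t\delta\chi_i(x)\,(v_i+b).
\]
Starting from $x\in U$, add these terms one at a time. Their lengths sum to at
most $2\delta$, and the $i$-th term is zero unless $x\in\supp\chi_i$. By
\eqref{eq:step}, no step leaves $U$.
\end{proof}

Fix $\theta\in\Cinf_0(B)$ with $\int\theta=1$. The derivative $I+t\,DV(x)$ of
$\Phi_{t,a}$ does not depend on $a$. Let $M_t(x)$ be its action on forms, that
is, the endomorphism of the algebra $\Lambda$ that sends $dx_j$ to
$dx_j+t\,dV_j(x)$. Its entries are polynomials in $t$ and the first derivatives
of $V$. For a smooth form $u$, the pull-back and its contracted version are
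\[
  \Phi_{t,a}^*u(x)=M_t(x)\,u(\Phi_{t,a}(x)),\qquad
  J_{t,a}u(x)=M_t(x)\bigl[(V(x)+a)\contr u(\Phi_{t,a}(x))\bigr].
\]

\begin{definition}\label{D:ops}
For $u\in\Cinf(\R^n,\Lambda)$, let
\begin{equation}\label{eq:def}
  Ru=-\int\theta(a)\int_0^1J_{t,a}u\;dt\,da,\qquad
  Ku=\int\theta(a)\,\Phi_{1,a}^*u\;da .
\end{equation}
\end{definition}

The operator $R$ lowers the degree of a form by one, and $K$ preserves it. Both
$Ru(x)$ and $Ku(x)$ depend only on the values of $u$ at the points
$\Phi_{t,a}(x)$ with $a\in\supp\theta$ and $0\le t\le1$, and these points lie in
$U$ when $x$ does. Substituting $y=x+V(x)+a$, we see that $K$ has a smooth,
properly supported kernel:
\begin{equation}\label{eq:kernel}
  Ku(x)=M_1(x)\int\theta\bigl(y-x-V(x)\bigr)\,u(y)\,dy .
\end{equation}

\subsection{Homotopy relations}

Fix $a$ and let $\Psi(t,x)=\Phi_{t,a}(x)$. Since
$\Psi^*dx_j=M_t(x)\,dx_j+(V_j(x)+a_j)\,dt$, we have
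$\Psi^*u=\Phi_{t,a}^*u+dt\wedge J_{t,a}u$. Comparing the terms containing $dt$
in the identity $d\Psi^*u=\Psi^*du$ gives Cartan's formula
\[
  \partial_t\Phi_{t,a}^*u=dJ_{t,a}u+J_{t,a}du ,
\]
in which $d$ acts in $x$ only. Integrate over $0\le t\le1$ and against
$\theta(a)\,da$. As $\Phi_{0,a}$ is the identity and pull-backs commute with
$d$, we obtain, for smooth forms of every degree,
\begin{equation}\label{eq:homotopy}
  dRu+R\,du=u-Ku,\qquad dKu=K\,du .
\end{equation}

\subsection{Continuity}

\begin{theorem}\label{T:pseudo}
On $\Sch$, the operator $R$ is given by a symbol in $S^{-1}_{1,0}$, and $K$ by a
symbol that lies in $S^m_{1,0}$ for every $m$.
\end{theorem}

\begin{proof}
Insert
\[
  u(\Phi_{t,a}(x))=(2\pi)^{-n}\int e^{i\langle x,\xi\rangle}\,
  e^{i\langle V(x)+a,\,t\xi\rangle}\,\hat u(\xi)\,d\xi
\]
into \eqref{eq:def}; all integrals converge absolutely. We find that $K$ has the
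symbol $k(x,\xi)=e^{i\langle V(x),\xi\rangle}\hat\theta(-\xi)M_1(x)$ and $R$ has
the symbol $r(x,\xi)=\int_0^1\sigma_t(x,t\xi)\,dt$, where for $c\in\Lambda$
\[
  \sigma_t(x,\eta)\,c=-e^{i\langle V(x),\eta\rangle}\,M_t(x)
  \Bigl[\Bigl(\int e^{i\langle a,\eta\rangle}\theta(a)\,(V(x)+a)\,da\Bigr)\contr c\Bigr].
\]
The integral over $a$ is a combination of the Fourier transforms of $\theta(a)$
and $a_j\theta(a)$, which are Schwartz functions. Since $V$ and all its
derivatives are bounded, differentiating the factor
$e^{i\langle V(x),\eta\rangle}$ costs only powers of $\eta$. Hence for all
$\alpha$, $\beta$ and $N$,
\[
  |\partial_x^\alpha\partial_\eta^\beta\sigma_t(x,\eta)|
  +|\partial_x^\alpha\partial_\eta^\beta k(x,\eta)|
  \le C_{\alpha\beta N}\,(1+|\eta|)^{-N},
\]
uniformly in $x\in\R^n$ and $0\le t\le1$. This proves the claim for $K$. For
$R$, take $N=|\beta|+2$ and use $t(1+|\xi|)\le1+t|\xi|$:
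\[
  |\partial_x^\alpha\partial_\xi^\beta r(x,\xi)|
  \le C\int_0^1\frac{t^{|\beta|}\,dt}{(1+t|\xi|)^{|\beta|+2}}
  \le\frac{C}{(1+|\xi|)^{|\beta|}}\int_0^1\frac{dt}{(1+t|\xi|)^2}
  =\frac{C}{(1+|\xi|)^{|\beta|+1}}\,.\qedhere
\]
\end{proof}

By (P), the operators $R$ and $K$ extend continuously to $\Sch'$.

\begin{corollary}\label{C:distr}
The formulas \eqref{eq:kernel} and \eqref{eq:homotopy} hold for all
$u\in\Sch'(\R^n,\Lambda)$; in particular $Ku$ is smooth. If $u$ vanishes in $U$,
then so do $Ru$ and $Ku$.
\end{corollary}

\begin{proof}
Cutting off and mollifying $u$ gives forms $u_j\in\Cinf_0$ that converge to $u$
in $\Sch'$, and the two formulas pass to the limit. Suppose that $u$ vanishes in
$U$, and let $W$ be an open ball with $\ov W\subset U$. By \eqref{eq:inward},
the points $\Phi_{t,a}(x)$ with $x\in\ov W$, $a\in\supp\theta$, $0\le t\le1$
form a compact subset of $U$. For large $j$ the form $u_j$ vanishes on this set,
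so $Ru_j=Ku_j=0$ in $W$. Now let $j\to\infty$.
\end{proof}

From here on, $R$ and $K$ denote the operators obtained for $U=\Omega$, and $T$
and $L$ those obtained for $U=\Omega^-$. By Corollary~\ref{C:distr}, $R$ and $K$
act on restrictions to $\Omega$, while $T$ and $L$ preserve support in
$\ov\Omega$. Together with (P), this gives the following mappings of
$\Lambda$-valued forms, on all of which the relations \eqref{eq:homotopy} hold.

\begin{corollary}\label{C:mapping}
For every $s\in\R$,
\begin{align*}
 R&:A^s(\Omega)\to A^{s+1}(\Omega), &
 T&:A^s_{\ov\Omega}(\R^n)\to A^{s+1}_{\ov\Omega}(\R^n),\\
 R&:\Cinf(\ov\Omega)\to\Cinf(\ov\Omega), &
 T&:\Cinf_{\ov\Omega}(\R^n)\to\Cinf_{\ov\Omega}(\R^n),\\
 K&:A^s(\Omega)\to\Cinf(\ov\Omega), &
 L&:A^s_{\ov\Omega}(\R^n)\to\Cinf_{\ov\Omega}(\R^n),
\end{align*}
and the operators in the first line are bounded.
\end{corollary}

\begin{remark}
If one takes $V(x)=-x$ and any $\theta\in\Cinf_0(\R^n)$ of integral $1$, then
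$\Phi_{t,a}(x)=(1-t)x+ta$, and \eqref{eq:def} becomes the regularized Poincar\'e
operator of \cite{CM}. The proof of Theorem~\ref{T:pseudo} still applies, with
constants that are locally uniform in $x$. Thus it also yields the symbol
estimate of \cite[Theorem 3.2]{CM} for that operator.
\end{remark}

\section{Regularity of the de Rham complex}\label{S:regularity}

We treat the two complexes together. Let
\[
  (Y,X^s)=\bigl(\Cinf(\ov\Omega),\,A^s(\Omega)\bigr)
  \qquad\text{or}\qquad
  (Y,X^s)=\bigl(\Cinf_{\ov\Omega}(\R^n),\,A^s_{\ov\Omega}(\R^n)\bigr),
\]
and in the second case read $T,L$ for $R,K$. These are spaces of
$\Lambda$-valued forms, and a subscript will indicate the degree. By
Corollary~\ref{C:mapping},
\begin{equation}\label{eq:incl}
\begin{aligned}
  Y&\subset X^s, & dY&\subset Y, & dX^{s+1}&\subset X^s,\\
  KX^s&\subset Y, & RY&\subset Y, & RX^s&\subset X^{s+1}.
\end{aligned}
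\end{equation}
Write $Z_\ell$ and $N^s_\ell$ for the spaces of closed forms in $Y_\ell$ and
$X^s_\ell$.

\subsection{Smooth representatives}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Choose any vector space complement $\Hc$ of $dY_{\ell-1}$ in $Z_\ell$:
\begin{equation}\label{eq:smooth}
  Z_\ell=dY_{\ell-1}\oplus\Hc .
\end{equation}
This is the required decomposition for smooth forms, and $\Hc$ does not depend
on $A$ or $s$. We must show that $N^s_\ell=dX^{s+1}_{\ell-1}\oplus\Hc$ and that
$\dim\Hc<\infty$. Both summands are contained in $N^s_\ell$.

\emph{Step 1: they span.} If $u\in N^s_\ell$, then \eqref{eq:homotopy} gives
$u=dRu+Ku$ with $Ru\in X^{s+1}_{\ell-1}$ and $Ku\in Z_\ell$. Decompose $Ku$ by
\eqref{eq:smooth}.

\emph{Step 2: the sum is direct.} Let $u=dv$ with $v\in X^{s+1}_{\ell-1}$.
Applying $d$ to $v=dRv+Ru+Kv$ gives
\begin{equation}\label{eq:potential}
  u=d\,(Ru+Kv).
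\end{equation}
If also $u\in\Hc$, then $Ru+Kv\in Y_{\ell-1}$, and so $u=0$ by
\eqref{eq:smooth}.

\emph{Step 3: the dimension is finite.} Take $A^s=H^s$ and $s=0$, so that
$N^0_\ell$ is a closed subspace of $L^2(\Omega,\Lambda^\ell)$. The operator $K$
maps $N^0_\ell$ to itself, and it is compact because its kernel
\eqref{eq:kernel} is bounded and $\Omega$ is bounded. By (F), the space
$(1-K)N^0_\ell$ has finite codimension in $N^0_\ell$. This space equals
$dRN^0_\ell\subset dX^1_{\ell-1}$, so by Step 2 it meets $\Hc$ only in $0$.
Hence $\dim\Hc<\infty$.
\end{proof}

\subsection{Estimates and dimensions}

The proof of Theorem~\ref{T:main} is complete. We close by deriving the
supplements to it that are given in \cite[Theorem 4.9]{CM}.

\begin{corollary}
The range of $d:X^{s+1}_{\ell-1}\to X^s_\ell$ is closed. There is a constant $C$
such that every $u\in N^s_\ell$ can be written as $u=dv+h$ with $h\in\Hc$ and
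\[
  \|v\|_{X^{s+1}}+\|h\|_{X^s}\le C\,\|u\|_{X^s}.
\]
\end{corollary}

\begin{proof}
The map $(v,h)\mapsto dv+h$ is a bounded surjection of quasi-Banach spaces from
$X^{s+1}_{\ell-1}\times\Hc$ onto $N^s_\ell$. It is therefore open
\cite[Theorem 2.11]{Rudin}, which gives the estimate. In particular the
projection $u\mapsto h$ is bounded, so its kernel $dX^{s+1}_{\ell-1}$ is closed.
\end{proof}

\begin{corollary}
Let $b_\ell$ be the $\ell$-th Betti number of $\Omega$. Then
\[
  \dim\Hc_\ell(\ov\Omega)=b_\ell=\dim\Hc_{\ov\Omega,n-\ell}(\R^n),
\]
and the spaces $\Hc_{\ov\Omega,\ell}(\R^n)$ can be chosen in
$\Cinf_0(\Omega,\Lambda^\ell)$.
\end{corollary}

\begin{proof}
By continuity, $\Phi_{t,a}(\ov U)\subset\ov U$. For $x\in\ov U$, the open ball
$x+V(x)+B$ thus lies in the interior of $\ov U$, which is $U$. Hence
$\Phi_{1,a}(\ov U)\subset U$ for all $a\in B$.

Let $U=\Omega$. By \eqref{eq:inward}, the formulas \eqref{eq:def} and
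\eqref{eq:homotopy} apply to forms in $\Cinf(\Omega)$. The restriction of $Ku$
to $\Omega$ depends only on the values of $u$ in a compact subset of $\Omega$,
so it belongs to $\Cinf(\ov\Omega)$. Thus \eqref{eq:incl} holds with every $X^s$
replaced by $\Cinf(\Omega)$. Steps 1 and 2 use only \eqref{eq:homotopy} and
\eqref{eq:incl}, and they show that $\Hc_\ell(\ov\Omega)$ represents the de Rham
cohomology of the open set $\Omega$. Its dimension is therefore $b_\ell$.

Let $U=\Omega^-$, so that $\ov U=\R^n\setminus\Omega$. The set of $x$ with
$\Phi_{1,a}(x)\in\ov\Omega$ for some $a\in\supp\theta$ is compact and misses
$\ov U$. So $L$ maps distributions supported in $\ov\Omega$ into
$\Cinf_0(\Omega)$. In the same way, $\Phi_{t,a}(\ov U)\subset\ov U$ shows that
$T$ preserves $\Cinf_0(\Omega)$. Thus \eqref{eq:incl} holds with
$Y=\Cinf_0(\Omega)$, both for $X^s=A^s_{\ov\Omega}(\R^n)$ and for
$X^s=\Cinf_{\ov\Omega}(\R^n)$. By Steps 1 and 2, any space of representatives of
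the compactly supported de Rham cohomology of $\Omega$ in degree $\ell$ can
serve as $\Hc_{\ov\Omega,\ell}(\R^n)$. Its dimension is $b_{n-\ell}$ by
Poincar\'e duality for the oriented manifold $\Omega$ \cite[\S5]{BottTu}.
\end{proof}

\end{document}
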